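\documentclass[reqno,tbtags,oneside]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}


\title[Infinite-dimensional Nash systems via the maximum principle]{Short-time well-posedness of infinite-dimensional Nash systems via the maximum principle}
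\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Redaelli's theorem on short-time existence and uniqueness for Nash systems of infinitely many Hamilton--Jacobi--Bellman equations on $\R^\N$. It rests on one linear estimate, independent of the dimension, which follows from the maximum principle after doubling a single variable. This estimate gives the decay of the derivatives, the contraction property and uniqueness. No Fokker--Planck equation is needed, and the data may be less regular than before. We also make explicit a condition on the Hamiltonians which the original proof uses, and without which the statement fails.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{infinite-dimensional Nash system}
\begin{equation} \label{ns}
\begin{dcases}
-\de_t u^i - \sum_{jk} A^{jk}(t,x) D^2_{jk} u^i + H^i(t,x,\cD u) + \sum_{j\neq i} \de_{p^j} H^j(t,x,\cD u) D_j u^i = 0 \\
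u^i(T,\cdot) = G^i, \qquad i \in \N = \{0,1,\dots\}.
\end{dcases}
\end{equation}
It is posed in $\R^\omega_T \defeq [0,T] \times \R^\omega$, where $\R^\omega$ stands for $\R^\N$ with the product topology. The diffusion $A$, the Hamiltonians $H^i = H^i(t,x,p)$ and the terminal costs $G^i$ are given. We write $D_j$ for the partial derivative in $x^j$, and $\cD u \defeq (D_j u^j)_{j\in\N}$.

With finitely many indices, \eqref{ns} characterises the closed-loop Nash equilibria of a stochastic differential game. For mean field interactions, its limit as the number of players grows is the master equation \cite{CDLL}. For sparse interactions, Cirant and Redaelli \cite{CR24} found linear-quadratic games in which the system keeps its form in the limit, because $D_j u^i$ decays fast enough as $|i-j| \to \infty$. Other results on sparse games can be found in \cite{CR26,NT}. The decay is measured by an even sequence $\beta = (\beta^j)_{j\in\Z}$ of positive numbers such that
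\begin{equation} \label{beta}
\sum_{j\in\Z} \sqrt{\beta^j} < \infty, \qquad \sum_{j\in\Z} \beta^{i-j}\beta^j \leq c\beta^i \quad \forall\, i \in \Z.
\end{equation}
We fix such a sequence throughout, and set $\beta_i \defeq (\beta^{i-j})_{j\in\N}$.

\smallskip

Redaelli \cite[Theorem~4.2]{R} (see also \cite{PHDT}) proved short-time well-posedness of \eqref{ns} beyond the linear-quadratic case. Our purpose is to give a simpler proof, in the form below. The spaces are those of Section~\ref{sec:spaces}. Roughly, $V \in \cX^m_i$ means that $V$ is of class $C^{m,1}$ in space, and that a differentiation in $x^j$ or $p^j$ gains a factor $\beta^{i-j}$.

\begin{ithm}
Assume the following, with bounds that are uniform in all indices:
\begin{enumerate}[leftmargin=2.5em]
\item[{\rm(A)}] $A$ is symmetric, $A\xi\cdot\xi \geq \lambda|\xi|^2$ for some $\lambda > 0$ and all finitely supported $\xi$, and $D_l A^{jk} = 0$ unless $j=k=l$; the functions $A^{jk}$ and $D_k A^{kk}$ are continuous, bounded and Lipschitz in each space variable;
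\item[{\rm(G)}] $G^i \in \cX^2_i$;
\item[{\rm(H)}] $H^i$ and $\de_{p^i}H^i$ belong to $\cX^1_i(\R^\omega_T \times [-r,r]^\N)$ for each $r>0$.
\end{enumerate}
Then there is $T^* > 0$ such that, for $T < T^*$, system \eqref{ns} has exactly one classical solution $u$. Moreover, $u^i$ is bounded in $\cX^2_i$ and in $C^{\frac12}([0,T];C^{2-}_{\sqrt{\beta_i}}(\R^\omega))$, uniformly in $i$.
\end{ithm}

This is Theorem~\ref{thm:main} below. It asks for less regularity of $A$, $G^i$ and $\de_{p^i}H^i$ than \cite{R} does. In three places the printed statement of \cite{R} is false if taken literally, and we read it as its proof does. First, it has no hypothesis on $H^i|_{p^i=0}$, although the proof uses one; this is why $H^i$ itself appears in (H). Second, its space $C^0([0,T];C^{2,1}_{\beta_i})$ must be understood as $\cX^2_i$, without continuity in time for the strongest norm. Third, the series in \eqref{ns} converge uniformly in $i$ only when their partial sums are centred at $i$. Remark~\ref{rmk:reading} gives a counterexample to each literal reading.

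\smallskip

The proof in \cite{R}, the only one we know of, works by duality. It starts from a dimension-free $L^1$ bound on the derivatives of solutions to a Fokker--Planck equation. The derivatives of orders one, two and three of solutions to the dual equation are then estimated in turn. Finite-dimensional Nash systems are solved by a contraction in a third-order norm, and the limit is taken by compactness. Uniqueness requires a further duality argument.

We replace these arguments with the single inequality
\begin{equation} \label{key-intro}
\norm{w} \leq 2\norm{w(T,\cdot)} + C\sqrt T\, \norm{\cL w}_\infty
\end{equation}
(Lemma~\ref{lem:key}). Here $\cL$ is a linear drift-diffusion operator on $\R^\omega_T$, and $\norm{w}$ is the sup-norm plus the largest Lipschitz constant in a single coordinate. To prove \eqref{key-intro}, we compare the values of $w$ at two points that differ in one coordinate only. An explicit barrier depending on that coordinate does not see the others, so the dimension plays no role. Applied to $w$, $D_j w$ and $D^2_{jk}w$, the inequality gives all the weighted bounds at once. Applied to differences, it gives both a contraction, directly on $\R^\omega$, and uniqueness. The regularity in time is then a matter of interpolation.

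The tools are classical. Doubling one space variable goes back to Kruzhkov \cite{Kr}; see also \cite{AC,IL}. It is the analytic form of the reflection coupling of \cite{LR}, as explained in \cite{PP}. Componentwise reflection was used by Eberle \cite{Eb} for dimension-free bounds, and Porretta and Redaelli \cite{PR} combine reflection and synchronous couplings on different variables by means of the maximum principle. Lyapunov functions with compact level sets are standard in infinite dimensions \cite{BDRS,RS}, and contracting in a weak norm on a ball of a strong norm is familiar from \cite{Ka}. The use of \eqref{beta} to sum the coupling terms, and the idea of freezing $\cD u$ to obtain linear equations, are taken from \cite{CR24,R}. The only result on PDEs that we quote is the solvability of linear parabolic equations with smooth data in $\R^n$.

\section{Weighted spaces of functions on \texorpdfstring{$\R^\omega$}{Rw}} \label{sec:spaces}

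Let $e_j$ be the $j$-th coordinate vector, $\pi_n x \defeq (x^0,\dots,x^{n-1},0,\dots)$ and $\norm\beta_1 \defeq \sum_j \beta^j$. For $V \colon \R^\omega_T \to \R$ we put
\[
[V]_1 \defeq \sup_{j,\,t,\,x,\,h\neq0} \frac{|V(t,x+he_j) - V(t,x)|}{|h|}, \qquad \norm V \defeq \norm V_\infty + [V]_1 .
\]
Then $\norm{VW} \leq \norm V\norm W$, and $|D_j V| \leq [V]_1$ wherever the derivative exists.

\begin{defn}
For $i \in \N$, let
\[
\norm V_{1;i} \defeq \norm V \vee \sup_j \frac{\norm{D_j V}}{\beta^{i-j}}, \qquad
\norm V_{2;i} \defeq \norm V_{1;i} \vee \sup_{j,k} \frac{\norm{D^2_{jk} V}}{\beta^{i-j}}.
\]
For $m \in \{1,2\}$, the space $\cX^m_i$ consists of the functions with $\norm V_{m;i} < \infty$ that are continuous on $\R^\omega_T$ together with their space derivatives up to order $m$. Functions on $\R^\omega$ are regarded as constant in time. With $\Omega_r \defeq [-r,r]^\N$, the space $\cX^1_i(\R^\omega_T \times \Omega_r)$ and its norms are defined in the same way, $p^j$ being one more space variable with the same weight as $x^j$.
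\end{defn}

\begin{rmk} \label{rmk:dict}
In \cite[Section~2]{R} the weight of $D^2_{jk}$ is comparable to $\beta^{i-j} \wedge \beta^{i-k}$, since a geometric mean is never below the minimum. As $D^2_{jk} = D^2_{kj}$, our norm $\norm\cdot_{m;i}$ is therefore equivalent, uniformly in $i$, to the supremum over $t$ of the norm of $C^{m,1}_{\beta_i}$ used there. The spaces $C^2_{\beta_i}$ and $C^{3+\gamma-}_{\beta_i}$ of \cite{R} embed in $C^{1,1}_{\beta_i}$ and $C^{2,1}_{\beta_i}$, respectively. The norm of $C^{2-}_{\sqrt{\beta_i}}$ is equivalent to
\begin{equation} \label{weaknorm}
\norm V_\infty + \sup_{j,k} \frac{\norm{D_j V}_\infty + \norm{D^2_{jk}V}_\infty}{\sqrt{\beta^{i-j}}}.
\end{equation}
\end{rmk}

We say that $V_n \to V$ \emph{compactly} if the $V_n$ are uniformly bounded and converge to $V$ uniformly on each compact set. Since $\R^\omega_T$ is metrisable, this preserves continuity. We will use twice the following consequence of Taylor's formula:
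\begin{equation} \label{taylor}
|D_j V(t,x)| \leq \frac{|V(t,x+he_j) - V(t,x)|}{h} + \frac h2\,[D_j V]_1 \qquad \forall\, h>0.
\end{equation}

\begin{lem} \label{lem:closed}
Let $V_n \in \cX^2_i$ with $\norm{V_n}_{2;i} \leq M$, and let $V_n \to V$ compactly. Then $V \in \cX^2_i$ with $\norm V_{2;i} \leq M$, and $D_j V_n \to D_j V$ and $D^2_{jk}V_n \to D^2_{jk}V$ compactly.
\end{lem}

\begin{proof}
Apply \eqref{taylor} to $V_n - V_m$, let $n,m \to \infty$, and then let $h \to 0$. This shows that $D_j V_n$ is uniformly Cauchy on compact sets, and its limit is $D_j V$ by the fundamental theorem of calculus. Repeat the argument with $D_k V_n$ in place of $V_n$. The bounds pass to the limit because $\norm\cdot$ is lower semicontinuous under pointwise convergence.
\end{proof}

For a function $\Phi = \Phi(t,x,p)$, we write $\Phi[u](t,x) \defeq \Phi(t,x,\cD u(t,x))$.

\begin{lem} \label{lem:comp}
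Let $\Phi \in \cX^1_i(\R^\omega_T \times \Omega_R)$. Then
\begin{equation} \label{lipp}
|\Phi(t,x,p) - \Phi(t,x,q)| \leq \norm\beta_1 \norm\Phi_{1;i} \sup_l |p^l - q^l| \qquad \forall\, p,q \in \Omega_R.
\end{equation}
If $u^l \in \cX^2_l$ and $\norm{u^l}_{2;l} \leq R$ for all $l$, then $\Phi[u] \in \cX^1_i$ and
\[
\norm{\Phi[u]}_{1;i} \leq (1+R\norm\beta_1)(1+cR)\norm\Phi_{1;i}.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be continuous on $\R^\omega_T \times \Omega_R$ and $L_l$-Lipschitz in $p^l$. Changing one coordinate at a time and passing to the limit, we get
\[
|\varphi(t,x,p) - \varphi(t,x,q)| \leq \sum_l L_l\,|p^l - q^l| .
\]
With $\varphi = \Phi$ and $L_l = \beta^{i-l}\norm\Phi_{1;i}$, this is \eqref{lipp}. Since $\norm{D^2_{kl}u^l} \leq R\beta^{l-k}$, the choice $L_l = [\varphi]_1$ gives
\begin{equation} \label{comp0}
\norm{\varphi[u]} \leq (1+R\norm\beta_1)\norm\varphi .
\end{equation}
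Next, the chain rule
\[
D_k(\Phi[u]) = (D_k\Phi)[u] + \sum_l (\de_{p^l}\Phi)[u]\, D^2_{kl}u^l
\]
holds. Indeed, apply the usual chain rule to $\Phi(t,x,\pi_n\cD u)$, integrate in $x^k$, and let $n \to \infty$ by dominated convergence. The series converges uniformly, so its sum is continuous. By \eqref{comp0},
\[
\norm{D_k(\Phi[u])} \leq (1+R\norm\beta_1)\norm\Phi_{1;i}\Bigl(\beta^{i-k} + R\sum_l \beta^{i-l}\beta^{l-k}\Bigr),
\]
and we conclude by \eqref{beta}.
\end{proof}

Given an open set $U \subset \R^\omega$, we call a function $z$ \emph{regular} on $U$ if it is continuous on $[0,T] \times \overline U$ and the derivatives $\de_t z$, $D_j z$, $D^2_{jk}z$ exist and are continuous on $(0,T) \times U$. We omit $U$ when it is $\R^\omega$. The solutions are those of \cite[Definition~2.15]{R} with the weights $\beta_i$, as in \cite[Theorem~4.2]{R}.

\begin{defn} \label{def:sol}
A \emph{classical solution} of \eqref{ns} is a family of regular functions $u^i$ that satisfies \eqref{ns} pointwise and, for some $C$ and all $i,j,k$,
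\[
|u^i| + |\de_t u^i| \leq C, \qquad |D_j u^i| + |D^2_{jk}u^i| \leq C\beta^{i-j}.
\]
\end{defn}

Note that
\begin{equation} \label{sum}
\sum_{j,k \in \Z} \beta^{i-j} \wedge \beta^{i-k} \leq \Bigl(\,\sum_{j\in\Z} \sqrt{\beta^j}\Bigr)^2 < \infty .
\end{equation}
Hence, under (A) and (H), the series in \eqref{ns} converge absolutely in the sup-norm, with a bound independent of $i$. The terms with $|i-j| \vee |i-k| > n$ have a sum that vanishes as $n \to \infty$, uniformly in $i$.

\section{Estimates on linear parabolic equations} \label{sec:linear}

In this section, a series over $j$ or over $(j,k)$ means the pointwise limit of its partial sums over $j,k < n$. Whenever we apply an operator to a function, it is understood that these limits exist.

We begin with a maximum principle on $\R^\omega$. By a \emph{gauge} we mean a function
\[
\Psi(x) \defeq \sum_j \sigma_j \sqrt{1+(x^j)^2} \in [1,\infty], \qquad \text{where } \sigma_j > 0 \text{ and } \sum_j \sigma_j = 1 .
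\]
It is lower semicontinuous, so its sublevel sets $\{\Psi \leq r\} \subset \prod_j [-r/\sigma_j, r/\sigma_j]$ are compact. Conversely, on any compact set some gauge is bounded: take $\sigma_j$ proportional to $2^{-j}$ divided by the maximum of $\sqrt{1+(x^j)^2}$ on that set.

\begin{lem} \label{lem:mp}
Let $\cP = -\de_t - \sum_{jk} \mathsf a^{jk}D^2_{jk} + \sum_j \mathsf b^j D_j$ on $(0,T) \times U$. Suppose that $\mathsf a$ is symmetric and nonnegative on finitely supported vectors, and that $\mathsf a^{jj} + |\mathsf b^j| \leq \mu$ for all $j$. Let $z$ be regular on $U$ and bounded above, let $\Psi$ be a gauge, and let $\delta > 0$. If
\[
\cP z \leq \delta\Psi \ \text{ in } (0,T) \times U, \qquad z \leq \delta\Psi \ \text{ on } \Gamma \defeq (\{T\} \times \overline U) \cup ([0,T] \times \de U),
\]
then $z \leq \delta e^{(\mu+2)T}\Psi$. In particular, if $\cP z \leq 0$ and $z|_\Gamma \leq 0$, then $z \leq 0$.
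\end{lem}

\begin{proof}
Let $\theta(t) \defeq \delta e^{(\mu+2)(T-t)}$ and $s \in (0,T)$. On $[s,T] \times \overline U$, the function $z - \theta\Psi$ is upper semicontinuous and has compact superlevel sets. If it is positive somewhere, it attains a positive maximum at a point outside $\Gamma$ where $\Psi$ is finite. Increasing $t$, or varying finitely many coordinates, we find that at this point
\[
-\de_t z \geq (\mu+2)\theta\Psi, \qquad |D_j z| \leq \theta\sigma_j, \qquad (D^2_{jk}z)_{j,k<n} \leq \theta\operatorname{diag}(\sigma_j)_{j<n} \quad \forall\, n.
\]
Thus $\cP z \geq (\mu+2)\theta\Psi - \mu\theta > \delta\Psi$, a contradiction. So $z \leq \theta\Psi$ for $t>0$, and for $t=0$ by continuity. For the last assertion, choose a gauge that is finite at a given point and let $\delta \to 0$.
\end{proof}

From now on $A$ satisfies (A), and $\Lambda$ is a bound for all the norms $\norm{A^{jk}}$ and $\norm{D_k A^{kk}}$. Given a drift $B = (B^j)_{j\in\N}$, we set
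\[
\cL = \cL_B \defeq -\de_t - \sum_{jk} A^{jk}D^2_{jk} + \sum_j B^j D_j .
\]
The next lemma is the core of the paper.

\begin{lem} \label{lem:key}
Let $\sup_j \norm{B^j}_\infty < \infty$, and suppose that
\begin{equation} \label{kappa}
\sum_j |B^j(t,x+he_l) - B^j(t,x)| \leq \kappa|h| \qquad \forall\, t,x,h,l.
\end{equation}
If $T \leq 1$ and $2\kappa T \leq 1$, then every regular $w$ with $\norm w < \infty$ satisfies
\[
\norm w \leq 2\norm{w(T,\cdot)} + C_\lambda\sqrt T\,\norm{\cL w}_\infty, \qquad C_\lambda \defeq 1 + 2\sqrt{8/\lambda}.
\]
\end{lem}

\begin{proof}
Let $g \defeq w(T,\cdot)$ and $F \defeq \norm{\cL w}_\infty$, which we may assume finite. Lemma~\ref{lem:mp}, applied to $\pm w - \norm g_\infty - (T-t)F$, gives
\begin{equation} \label{supbound}
\norm w_\infty \leq \norm g_\infty + TF .
\end{equation}

Fix $l \in \N$ and introduce one more real variable $y$. Let $x'$ be the point $x$ with $x^l$ replaced by $y$, and let $h \defeq x^l - y$. On $U \defeq \{(y,x) : h > 0\}$, which is open in $\R \times \R^\omega \simeq \R^\omega$, consider
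\[
z(t,y,x) \defeq w(t,x) - w(t,x').
\]
By (A), the matrices $A(t,x)$ and $A(t,x')$ differ only in their $(l,l)$ entries, which we call $a$ and $a'$. Let $\hat A$ be either matrix with that entry replaced by $\hat a \defeq (a \wedge a') - \lambda$. It is obtained by subtracting $\lambda e_l \otimes e_l$ from one of the two, so $\hat A \geq 0$. Put $\hat D_l \defeq D_l + \de_y$ and $\hat D_j \defeq D_j$ for $j \neq l$. The operator
\[
\cP \defeq -\de_t - \sum_{jk} \hat A^{jk}\hat D_j\hat D_k - (a-\hat a)D^2_{ll} - (a'-\hat a)\de_y^2 + \sum_j B^j(t,x)\hat D_j
\]
satisfies the hypotheses of Lemma~\ref{lem:mp}. Since $w(t,x)$ does not depend on $y$ and $w(t,x')$ does not depend on $x^l$,
\[
\cP z = (\cL w)(t,x) - (\cL w)(t,x') - \sum_j \bigl(B^j(t,x) - B^j(t,x')\bigr)(D_j w)(t,x') \leq 2F + \kappa[w]_1 h .
\]

Now let $E \defeq e^{-h/\sqrt{2\lambda T}}$ and take as a barrier
\[
\psi(t,h) \defeq \bigl([g]_1 + \kappa(T-t)[w]_1\bigr)h + 2F(2T-t)(1-E),
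\]
which is nonnegative and concave in $h \geq 0$. Every $\hat D_j$ annihilates functions of $(t,h)$, and $a + a' - 2\hat a \geq 2\lambda$. Hence
\[
\cP\psi \geq -\de_t\psi - 2\lambda\de_h^2\psi = \kappa[w]_1 h + 2F(1-E) + 2F\,\frac{2T-t}{T}\,E \geq \kappa[w]_1 h + 2F \geq \cP z .
\]
Also, $z \leq \psi$ when $t = T$ and when $h = 0$. By Lemma~\ref{lem:mp},
\[
z \leq \psi \leq \bigl([g]_1 + \kappa T[w]_1 + \sqrt{8T/\lambda}\,F\bigr)h .
\]
The same holds for $-w$ and for every $l$, so $[w]_1 \leq [g]_1 + \frac12[w]_1 + \sqrt{8T/\lambda}\,F$. Together with \eqref{supbound}, this is the claim.
\end{proof}

We can now solve the linear equation in the weighted spaces.

\begin{prop} \label{prop:linear}
Given $K > 0$, there is $T_0 \in (0,1]$, depending only on $K$, $\lambda$, $\Lambda$, $c$ and $\norm\beta_1$, with the following property. Let $T \leq T_0$, and let $B^j \in \cX^1_j$ with $\norm{B^j}_{1;j} \leq K$ for all $j$. For any $i \in \N$, $f \in \cX^1_i$ and $g \in \cX^2_i$, the problem
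\[
\cL_B w = f, \qquad w(T,\cdot) = g
\]
has a unique bounded regular solution. It belongs to $\cX^2_i$, and
\begin{equation} \label{linest}
\norm w_{2;i} \leq 4\norm g_{2;i} + 2C_\lambda\sqrt T\,\norm f_{1;i} .
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:mp}. Note that \eqref{kappa} holds with $\kappa = K\norm\beta_1$. Let $C_1 \defeq 2\Lambda + (c+\norm\beta_1)K$, and choose $T_0 \leq 1$ such that $2\kappa T_0 \leq 1$ and $2C_\lambda C_1\sqrt{T_0} \leq 1$.

\emph{The estimate in the smooth case.} Suppose that $w$ and all the data depend only on $(t,x^0,\dots,x^{n-1})$ and have bounded derivatives of all orders. Then $M \defeq \norm w_{2;i}$ is finite. By (A), for any such function $v$,
\[
\cL D_j v = D_j\cL v + \cC_j v, \qquad \cC_j v \defeq D_j A^{jj}\,D^2_{jj}v - \sum_m D_j B^m\,D_m v .
\]
From the definition of the norms and \eqref{beta},
\begin{align*}
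\norm{\cC_j w} &\leq \Lambda M\beta^{i-j} + KM\sum_m \beta^{m-j}\beta^{i-m} \leq (\Lambda + cK)M\beta^{i-j}, \\
\norm{\cC_k D_j w}_\infty &\leq \Lambda M\beta^{i-j} + KM\sum_m \beta^{m-k}\beta^{i-j} \leq (\Lambda + \norm\beta_1 K)M\beta^{i-j}.
\end{align*}
Since $\cL D_j w = D_j f + \cC_j w$ and $\cL D^2_{jk}w = D_k(D_j f + \cC_j w) + \cC_k D_j w$, both of these functions are bounded by $(\norm f_{1;i} + C_1M)\beta^{i-j}$. Applying Lemma~\ref{lem:key} to $w$, $D_j w$ and $D^2_{jk}w$, we obtain
\[
M \leq 2\norm g_{2;i} + C_\lambda\sqrt T\,(\norm f_{1;i} + C_1M).
\]
By the choice of $T_0$, this gives \eqref{linest}.

\emph{Approximation.} Extend a bounded continuous $V$ to all times by keeping it constant for $t \leq 0$ and for $t \geq T$. Define
\[
V_n(t,x) \defeq \int_{\R\times\R^n} V(t-s,\pi_n x - y)\,\eta_n(s,y)\,\di s\,\di y,
\]
where $\eta_n$ is a smooth probability density supported in $[-\frac1n,\frac1n]^{1+n}$ and $\R^n$ is identified with $\pi_n\R^\omega$. This operation does not increase any of our norms, and it preserves (A). Moreover $V_n \to V$ compactly, because $(t_n,x_n) \to (t,x)$ implies $(t_n - s_n, \pi_n x_n - y_n) \to (t,x)$ for any points $(s_n,y_n) \in \operatorname{supp}\eta_n$.

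Apply it to each $A^{jk}$ and $B^j$, and to $f$ and $g$. We use the following classical fact \cite[Chapter~IV, Theorem~5.1]{LSU}: a uniformly parabolic linear Cauchy problem on $[0,T] \times \R^n$, whose coefficients and data are bounded with all their derivatives, has a solution with the same property. It provides a solution $w_n(t,x^0,\dots,x^{n-1})$ of the problem with data $A_n$, $B_n$, $f_n$, $g_n$. By the first step, $\norm{w_n}_{2;i}$ is at most the right-hand side of \eqref{linest}. With the original operator $\cL$,
\[
\cL w_n = f_n - \sum_{jk}(A^{jk} - A^{jk}_n)D^2_{jk}w_n + \sum_j (B^j - B^j_n)D_j w_n .
\]
By \eqref{sum} and dominated convergence, $\cL w_n \to f$ compactly.

\emph{Convergence.} Let $\Psi$ be any gauge. Since $\Psi \geq 1$ and its sublevel sets are compact,
\[
\delta_n \defeq \frac1n + \sup \frac{|\cL w_n - f| + |g_n - g|}{\Psi} \longrightarrow 0 .
\]
Lemma~\ref{lem:mp} gives $|w_n - w_m| \leq (\delta_n + \delta_m)e^{(\Lambda+K+2)T}\Psi$. As some gauge is bounded on any given compact set, $w_n$ converges compactly to a function $w$. By Lemma~\ref{lem:closed}, $w$ belongs to $\cX^2_i$ and satisfies \eqref{linest}, and the first and second space derivatives converge compactly. By \eqref{sum} again,
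\[
\de_t w_n = -\sum_{jk} A^{jk}D^2_{jk}w_n + \sum_j B^j D_j w_n - \cL w_n
\]
converges compactly too. Hence $\de_t w$ exists and is continuous on $\R^\omega_T$, and $w$ solves the problem.
\end{proof}

\begin{rmk}
The gauges are what makes $w$ continuous for the product topology. The bound \eqref{linest} alone would not allow an Ascoli--Arzel\`a argument: the functions $\sin(\beta^n x^n)$ are bounded in $\cX^2_0$, but they are not equicontinuous at $0$.
\end{rmk}

\section{Existence and uniqueness for the Nash system} \label{sec:nash}

Assume (A), (G) and (H), and set
\[
b^j \defeq \de_{p^j}H^j, \qquad f^i \defeq p^i b^i - H^i .
\]
By (H) and the product rule, $b^i$ and $f^i$ are bounded in $\cX^1_i(\R^\omega_T \times \Omega_r)$ uniformly in $i$, for each $r > 0$. System \eqref{ns} becomes
\[
\cL_{b[u]}u^i = f^i[u], \qquad u^i(T,\cdot) = G^i .
\]
We compare families of functions in the unweighted distance
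\[
d(u,v) \defeq \sup_i \norm{u^i - v^i},
\]
which controls $\sup_j |D_j u^j - D_j v^j|$. The next lemma gives both the contraction and uniqueness.

\begin{lem} \label{lem:diff}
For every $R > 0$ there is $T_1 = T_1(R) > 0$ such that the following holds for $T \leq T_1$. Let $u^i \in \cX^2_i$ with $\norm{u^i}_{2;i} \leq R$ for all $i$, and let $\cD v$ take values in $\Omega_R$. Let $\bar u^i$ and $\bar v^i$ be regular functions with finite norm $\norm\cdot$ such that, for all $i$,
\[
\cL_{b[u]}\bar u^i = f^i[u], \qquad \cL_{b[v]}\bar v^i = f^i[v], \qquad \bar u^i(T,\cdot) = \bar v^i(T,\cdot), \qquad \sum_j |D_j\bar v^i| \leq R .
\]
Then $d(\bar u,\bar v) \leq \frac12 d(u,v)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:comp}, the norms $\norm{b^j[u]}_{1;j}$ are bounded in terms of $R$ and the data. So $b[u]$ satisfies \eqref{kappa}, with $\kappa$ depending only on these. Subtracting the equations,
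\[
\cL_{b[u]}(\bar u^i - \bar v^i) = f^i[u] - f^i[v] + \sum_j \bigl(b^j[v] - b^j[u]\bigr)D_j\bar v^i .
\]
By \eqref{lipp}, the right-hand side is bounded by $C_R\,d(u,v)$, with $C_R$ independent of $i$. For small $T$, Lemma~\ref{lem:key} gives $d(\bar u,\bar v) \leq C_\lambda C_R\sqrt T\,d(u,v)$.
\end{proof}

\begin{thm} \label{thm:main}
Assume \eqref{beta}, {\rm(A)}, {\rm(G)} and {\rm(H)}. There is $T^* > 0$, depending only on $\beta$ and on the bounds in these hypotheses, such that for $T < T^*$ system \eqref{ns} has exactly one classical solution $u$. Moreover, $u^i \in \cX^2_i$, and
\[
\sup_i \norm{u^i}_{2;i} < \infty, \qquad \sup_i \norm{u^i}_{C^{\frac12}([0,T];C^{2-}_{\sqrt{\beta_i}}(\R^\omega))} < \infty .
\]
\end{thm}

\begin{proof}
\emph{Existence.} Let $R \defeq 4\sup_i\norm{G^i}_{2;i} + 1$, and let $\cY$ be the set of families $u$ with $u^i \in \cX^2_i$ and $\norm{u^i}_{2;i} \leq R$ for all $i$. By Lemma~\ref{lem:closed} and the lower semicontinuity of $\norm\cdot$, the metric space $(\cY,d)$ is complete. By Lemma~\ref{lem:comp}, there is $K$ such that
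\[
\norm{b^i[u]}_{1;i} \vee \norm{f^i[u]}_{1;i} \leq K \qquad \forall\, u \in \cY,\ i \in \N .
\]
Choose $T^* \leq T_0 \wedge T_1(R + R\norm\beta_1)$ with $2C_\lambda K\sqrt{T^*} \leq 1$. For $u \in \cY$, let $\cS(u)^i$ be the solution of $\cL_{b[u]}w = f^i[u]$, $w(T,\cdot) = G^i$, given by Proposition~\ref{prop:linear}. By \eqref{linest}, $\cS$ maps $\cY$ into itself. By Lemma~\ref{lem:diff}, it is a contraction. Its fixed point $u$ solves \eqref{ns}.

\emph{Regularity in time.} Take the norm $\norm\cdot$ in the identity
\[
\de_t u^i = -\sum_{jk} A^{jk}D^2_{jk}u^i + \sum_j b^j[u]\,D_j u^i - f^i[u].
\]
By \eqref{sum}, $\norm{\de_t u^i} \leq C$ with $C$ independent of $i$. In particular, $u$ is a classical solution. For $s \neq t$, the function $\varphi \defeq u^i(t,\cdot) - u^i(s,\cdot)$ then satisfies
\[
\norm\varphi_\infty \vee \norm{D_k\varphi}_\infty \leq C|t-s|, \qquad [D_j\varphi]_1 \vee [D^2_{jk}\varphi]_1 \leq 2R\beta^{i-j}.
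\]
Applying \eqref{taylor} to $\varphi$ and to $D_k\varphi$ with $h = \sqrt{|t-s|/\beta^{i-j}}$, we get
\[
\norm{D_j\varphi}_\infty \vee \norm{D^2_{jk}\varphi}_\infty \leq (2C+R)\,|t-s|^{\frac12}\sqrt{\beta^{i-j}} .
\]
In view of \eqref{weaknorm}, this is the required H\"older bound.

\emph{Uniqueness.} Let $v$ be any classical solution. There is $R' \geq R$ such that $|v^i| + \sum_j |D_j v^i| \leq R'$ for all $i$, and so $d(u,v) < \infty$. Split $[0,T]$ into finitely many intervals of length at most $T_1(R')$. On the last one, Lemma~\ref{lem:diff} with $\bar u = u$ and $\bar v = v$ gives $d(u,v) \leq \frac12 d(u,v)$, so $u = v$ there. Repeating this on the earlier intervals, in turn, we get $u = v$ on $[0,T]$.
\end{proof}

The last step shows more than is stated. The solution is unique among all regular solutions $v$ for which $|v^i| + \sum_j |D_j v^i|$ is bounded uniformly in $i$, whether or not their derivatives decay like $\beta$.

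\begin{rmk} \label{rmk:reading}
We explain how Theorem~\ref{thm:main} contains \cite[Theorem~4.2]{R}. By Remark~\ref{rmk:dict}, the hypotheses made there imply (A), (G) and the part of (H) on $\de_{p^i}H^i$. Three points remain. In the examples, $A$ is the identity and $\beta^j = (1+|j|)^{-3}$.

\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=3pt]
\item The printed hypotheses do not constrain $H^i|_{p^i=0}$, but the proof in \cite{R} uses a bound for $H^i(t,x,\cD u^{-i},0)$ in $C^0([0,T];C^2_{\beta_i})$. We therefore take it as part of that theorem that $H^i|_{p^i=0}$ lies in $C^0([0,T];C^2_{\beta_i}(\R^\omega \times \Omega_r))$, uniformly in $i$, as $\de_{p^i}H^i$ does. Then (H) follows from
\[
H^i(t,x,p) = H^i(t,x,p^{-i},0) + p^i\int_0^1 \de_{p^i}H^i(t,x,p^{-i},sp^i)\,\di s,
\]
where $p^{-i}$ collects the coordinates other than $p^i$. Some such hypothesis is necessary. The data $G^i = 0$ and $H^i = \cos x^0$ satisfy all the printed assumptions. By Lemma~\ref{lem:mp}, the only bounded regular solution is $u^i = (e^{t-T}-1)\cos x^0$, and $\norm{D_0u^i}_\infty/\beta^i$ is unbounded in $i$.

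\item The conclusion $u^i \in C^0([0,T];C^{2,1}_{\beta_i})$ has to mean what the proof in \cite{R} aims at, namely a uniform bound in $C^{2,1}_{\beta_i}$ for a function whose derivatives up to order two are continuous in $(t,x)$. This is our $u^i \in \cX^2_i$. Continuity in time for that norm can fail. Take $H^i = 0$ for all $i$, $G^i = 0$ for $i \geq 1$, and $G^0 = u^0(T,\cdot)$, where
\[
u^0(t,x) \defeq \sum_{n \in \{1,2,4,8,\dots\}} \beta^n e^{-(n+1)(T-t)}\cos(x^0 + \dots + x^n).
\]
Every derivative of $G^0$ that involves $x^j$ is $O(\beta^j)$, so the hypotheses hold, and $u^0$ is the first component of the solution. For $t < T$ and $n$ a power of $2$, at the point $x = \frac\pi2 e_0$ we have
\[
\frac{D_n(u^0(t,\cdot) - G^0)}{\beta^n} \geq 1 - e^{-(n+1)(T-t)} \xrightarrow[n\to\infty]{} 1 .
\]
So $u^0(t,\cdot)$ does not tend to $G^0$ even in $C^1_{\beta_0}$.

\item In \cite[Definition~2.15]{R} the series are required to converge uniformly in $i$. What is verified there is a bound on the sums of the norms of their terms, uniform in $i$. We obtained this after \eqref{sum}, together with the uniform convergence of the partial sums centred at $i$. The partial sums over $j,k < n$ need not converge uniformly in $i$: for $H^i = 0$ and $G^i = \cos x^i$ the solution is $u^i = e^{t-T}\cos x^i$, and the only nonzero term has $j = k = i$.
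\end{enumerate}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AC} {\sc B. Andrews and J. Clutterbuck}, {\em Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations, 246, 11 (2009), pp.~4268--4283.

\bibitem{BDRS} {\sc V. I. Bogachev, G. Da Prato, M. R\"ockner, and S. V. Shaposhnikov}, {\em An analytic approach to infinite-dimensional continuity and Fokker--Planck--Kolmogorov equations}, arXiv:1305.7348.

\bibitem{CDLL} {\sc P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions}, {\em The master equation and the convergence problem in mean field games}, Ann. of Math. Stud., 201, Princeton University Press, Princeton, NJ, 2019.

\bibitem{CR24} {\sc M. Cirant and D. F. Redaelli}, {\em Some remarks on Linear-Quadratic closed-loop games with many players}, Dyn. Games Appl., 15 (2025), pp.~558--591.

\bibitem{CR26} {\sc M. Cirant and D. F. Redaelli}, {\em On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157.

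\bibitem{Eb} {\sc A. Eberle}, {\em Reflection couplings and contraction rates for diffusions}, Probab. Theory Related Fields, 166 (2016), pp.~851--886.

\bibitem{IL} {\sc H. Ishii and P.-L. Lions}, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations, 83 (1990), pp.~26--78.

\bibitem{Ka} {\sc T. Kato}, {\em The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal., 58 (1975), pp.~181--205.

\bibitem{Kr} {\sc S. N. Kruzhkov}, {\em Nonlinear parabolic equations in two independent variables}, Trans. Moscow Math. Soc., 16 (1967), pp.~355--373.

\bibitem{LSU} {\sc O. A. Lady\v{z}enskaja, V. A. Solonnikov, and N. N. Ural'ceva}, {\em Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr., 23, American Mathematical Society, 1968.

\bibitem{LR} {\sc T. Lindvall and L. C. G. Rogers}, {\em Coupling of multidimensional diffusions by reflection}, Ann. Probab., 14 (1986), pp.~860--872.

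\bibitem{NT} {\sc E. Neuman and S. Tuschmann}, {\em Stochastic games on large sparse graphs}, arXiv:2602.15557.

\bibitem{PP} {\sc A. Porretta and E. Priola}, {\em Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl., 100 (2013), pp.~633--686.

\bibitem{PR} {\sc A. Porretta and D. F. Redaelli}, {\em Hypocoercivity estimates via maximum principle in short and long time scales}, arXiv:2611.26851.

\bibitem{PHDT} {\sc D. F. Redaelli}, {\em On nonlinear systems of PDEs arising in the theory of large population differential games}, Doctoral Thesis, University of Padua, 2024.

\bibitem{R} {\sc D. F. Redaelli}, {\em Short-time existence and uniqueness for some infinite-dimensional Nash systems}, arXiv:2411.18356.

\bibitem{RS} {\sc M. R\"ockner and Z. Sobol}, {\em Kolmogorov equations in infinite dimensions: well-posedness and regularity of solutions, with applications to stochastic generalized Burgers equations}, Ann. Probab., 34 (2006), pp.~663--727.

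\end{thebibliography}

\end{document}
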